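\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[a4paper,text={6.1in,8.8in},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Transitivity and tangencies by steering]{A short proof of robust transitivity with tangencies in symplectic dynamics}
\author{Claude}
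\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Barrientos and Raibekas: the product of a symplectic horseshoe and the identity of a symplectic manifold $M$ unfolds into symplectomorphisms with a robustly transitive set that contains $C^2$-robust homoclinic tangencies of every codimension $0<c\leq\dim M/2$. The perturbations need not be symplectic and $M$ need not be compact.
\end{abstract}

\maketitle

\section{Introduction}

A horseshoe in one factor of a symplectic product can drive a slow motion in the other factor. This is one of the simplest models of the instability discovered by Arnold~\cite{Ar64}. Nassiri and Pujals~\cite{NP12} showed that it gives much more than drifting orbits. Adapting the blenders of Bonatti and D\'iaz~\cite{BD96}, they obtained large robustly transitive sets when the second factor is integrable. Real-analytic unfoldings with such sets were recently found by Paradela~\cite{Pa26}.

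Robust homoclinic tangencies go back to Newhouse~\cite{Ne70}. Those of large codimension were constructed, outside the symplectic setting, in~\cite{BR17} and later in~\cite{As22}. Barrientos and Raibekas~\cite{BR18} combined the two phenomena, with the identity of an arbitrary symplectic manifold as second factor. The purpose of this paper is to give a simpler proof of their theorem.

Let $N$ and $M$ be connected symplectic manifolds without boundary, compact or not, with $\dim M=2n$. Let $F$ be a $C^r$-symplectomorphism of $N$, $2\leq r\leq\infty$, with a hyperbolic set $\Lambda$ on which it is conjugate to a full shift on more than $2n(2n+1)(2n+3)$ symbols. A point $Y$ is a \emph{homoclinic tangency of codimension $c>0$} of a diffeomorphism if some transitive hyperbolic set contains points $Q_1,Q_2$ with
$$
Y\in W^u(Q_1)\cap W^s(Q_2)\quad\text{and}\quad \dim\big(T_YW^u(Q_1)\cap T_YW^s(Q_2)\big)=c.
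$$

\begin{mainthm}\label{thmA}
There is an arc $\{f_\varepsilon\}_{\varepsilon\geq0}$ of $C^r$-symplectomorphisms of $N\times M$, starting at $f_0=F\times\id$, with the following property. If $\varepsilon>0$, every diffeomorphism $g$ sufficiently $C^2$-close to $f_\varepsilon$ has
\begin{enumerate}[leftmargin=0.7cm]
\item[-] a transitive invariant set $\Delta_g$ homeomorphic to $\Lambda\times M$;
\item[-] for each integer $0<c\leq n$, a homoclinic tangency of codimension $c$ in $\Delta_g$.
\end{enumerate}
\end{mainthm}

We do not assume that $g$ is symplectic. On non-compact manifolds, closeness refers to the strong (Whitney) topology, since a compact-open neighborhood gives no control outside a compact set. The map $(\varepsilon,z)\mapsto f_\varepsilon(z)$ is $C^r$: the arc is $F\times\id$ composed with a single Hamiltonian flow.

The proof in~\cite{BR18} works with symbolic blenders, their superposition regions and the strong laminations. It takes from~\cite{BR17} a criterion for blenders, a criterion for tangencies based on blenders in a Grassmannian bundle, and the passage from skew-products to diffeomorphisms. We replace this theory by two observations. First, the times $\varepsilon$ and $-\sqrt2\,\varepsilon$ generate a dense semigroup of $\R$. So, however small $\varepsilon$ is, long words in the fiber maps can imitate any affine symplectic map near a point. Second, a finite word predicts the position and the derivative of an orbit, up to an error that does not grow with its length. Orbits can therefore be built by feedback: predict the position, translate it to the origin, apply a matrix of our choice, and repeat. A constant saddle matrix gives transitivity. Tangencies become a question about products of matrices, which we solve by induction on $n$, one vector at a time. This also avoids an obstruction that the Grassmannian method meets when $c\geq2$ (Remark~\ref{rem:isotropic}).

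Several ingredients are borrowed. Moving across $M$ by translations in a colored Darboux atlas is the globalization of~\cite{BR18}. Detecting tangencies by vectors that decay in both time directions comes from~\cite{BR17}, and coupling a horseshoe to Hamiltonian fiber maps follows~\cite{NP12}. Our recentering plays the role of the covering property of blenders. The prediction estimate is a form of the one used by Gorodetski and Ilyashenko~\cite{GI00} and by Kleptsyn and Nalsky~\cite{KN07}. For compact $M$, the persistence of $\Lambda\times M$ with H\"older dependence of its leaves is known~\cite{HPS77,Go06,IN12}. The induction was suggested by Van Loan's reduction of skew-Hamiltonian matrices~\cite{VL84}, and ideas from control theory also appear in~\cite{Pa26}. We prove all that we need of these. From the literature we use only textbook material: triangulations, the strong topology~\cite{Hi76}, the cone criterion for hyperbolicity and the stable manifold theorem~\cite{KH95}.

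In \S\ref{s:skew} we define a symbolic skew-product and show how to steer the orbits of its perturbations. Transitivity is deduced in \S\ref{s:trans}. In \S\ref{s:sympl} we construct the tangencies, realize the skew-product by a symplectomorphism and prove Theorem~\ref{thmA}.

\section{Symbolic skew-products and steering}\label{s:skew}

Let $\mathscr A$ be the alphabet of $\Lambda$ and $\tau$ the shift on $\Sigma=\mathscr A^\Z$. We write $\xi\sim_k\zeta$ if $\xi_i=\zeta_i$ for $-k\leq i<k$. A \emph{symbolic skew-product} is a homeomorphism $\Psi(\xi,y)=(\tau\xi,\psi_\xi(y))$ of $\Sigma\times M$ whose fiber maps $\psi_\xi$ are $C^1$-diffeomorphisms. Its iterates are written
$$
\Psi^k(\xi,y)=(\tau^k\xi,\psi^k_\xi(y)),\qquad k\in\Z.
$$
In particular $\psi_\xi^{-1}$ stands for the inverse of $\psi_{\tau^{-1}\xi}$.

On $\R^{2n}=(\R^2)^n$, let $J$ be the rotation by $\pi/2$ in each factor and $\omega(x,x')=\langle Jx,x'\rangle$. Put $\lambda_0=2$, $\lambda_i=4\lambda_{i-1}^4$ and
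$$
S_n=\bigoplus_{i=1}^n\diag(\lambda_i^{-1},\lambda_i),\qquad
\mathcal P_n=\{P\in\Sp(2n,\R):\|P\|\leq\lambda_n\}.
$$
The set $\mathcal P_n$ is compact, and invariant under inversion and under conjugation by $J$. Note that $J^{-1}S_nJ=S_n^{-1}$. Throughout the paper, the constants implied in $O(\cdot)$ depend only on $n$.

\subsection{The one-step map}\label{ss:onestep}

Take a fine triangulation of $M$, and let $W_0,W_1,\dots$ be the open stars of the vertices of its barycentric subdivision. They form a locally finite cover by connected sets, each with compact closure in a Darboux chart. Color the star of the barycenter of a simplex by the dimension of that simplex. There are $2n+1$ colors, and distinct stars of the same color are disjoint. Choose non-empty connected open sets $V_j$ that still cover $M$, with $\overline{V_j}\subset W_j$. Choose smooth functions $\beta_j$ with compact support in $W_j$ and equal to $1$ near $\overline{V_j}$. We regard $W_0$ as a subset of $\R^{2n}$, with $0\in V_0$, and fix a complete Riemannian metric on $M$ that is Euclidean near $\overline{W_0}$.

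Let $t_j>0$ be numbers, to be chosen in \S\ref{ss:real}. For each color $\kappa$ and each of the $n(2n+3)$ monomials $\mu$ of degree one or two in $2n$ variables, set
$$
H_{\kappa\mu}=\sum_{W_j\text{ of color }\kappa}t_j\,\beta_j\,\mu,
$$
where in the $j$-th term $\mu$ is read in the chart of $W_j$. Reserve two letters $a,a'\in\mathscr A$ for each pair $(\kappa,\mu)$, give them the color $\kappa$, and put $H_a=H_{\kappa\mu}$ and $H_{a'}=-\sqrt2\,H_{\kappa\mu}$. At least one letter is left over, and we call it $0$. For all the letters left over put $H_a=0$.

Fix $\varepsilon>0$ and let $\phi_a$ be the time-$\varepsilon$ map of the Hamiltonian flow of $H_a$. This flow is complete, because the terms of $H_a$ have disjoint compact supports. Our model is
$$
\Phi(\xi,y)=(\tau\xi,\phi_{\xi_0}(y)).
$$
For a word $w=a_1\dots a_k$ let $\phi_w=\phi_{a_k}\circ\dots\circ\phi_{a_1}$. Letters of the color of $W_j$ preserve $W_j$ and $\supp\beta_j$. Let $G_j$ be the group of diffeomorphisms of $W_j$ generated by the Hamiltonian flows of the functions $\beta_j\mu$.

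\begin{lem}\label{lem:group}
The following properties hold.
\begin{enumerate}[leftmargin=0.8cm]
\item Every element of $G_j$ is a $C^1$-limit of maps $\phi_w|_{W_j}$, where the letters of $w$ have the color of $W_j$.
\item The set $\overline{V_j}$ is contained in one orbit of $G_j$.
\item If $B\subset V_0$ is a small enough closed cube centered at $0$, each affine map
\begin{equation}\label{eq:move}
m(y)=P(y-b)+b',\qquad P\in\mathcal P_n,\quad b,b'\in B,
\end{equation}
agrees on $B\cup m^{-1}(B)$ with an element of $G_0$.
\end{enumerate}
\end{lem}

\begin{proof}
The numbers $k-\sqrt2\,l$ with $k,l\in\mathbb N$ are dense in $\R$, which gives (1). Near $\overline{V_j}$ the linear monomials generate the small translations. So the orbits of points of the connected set $\overline{V_j}$ are open, which gives (2). The quadratic monomials correspond to a basis of the Lie algebra of the connected group $\Sp(2n,\R)$. By compactness, each $P\in\mathcal P_n$ is a product of a bounded number of their flows, taken at bounded times. If $B$ is small, the trajectories involved in composing $m$ stay where $\beta_0=1$, which gives (3).
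\end{proof}

We fix such a cube $B\subset[-1,1]^{2n}$ and call the maps~\eqref{eq:move} \emph{moves}. They form a compact set, closed under inversion.

\subsection{Perturbations}\label{ss:pert}

Let $0<\theta<1<L$ be constants with $L^2\theta<1$. They too will be chosen in \S\ref{ss:real}.

\begin{defi}[$\eta$-perturbation]
Let $\eta:M\to(0,1)$ be continuous. A symbolic skew-product $\Psi$ is an \emph{$\eta$-perturbation} of $\Phi$ if, for all $\xi,\zeta\in\Sigma$ and $y\in M$,
\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=1.2cm]
\item\label{P1} $\psi_\xi^{\pm1}$ is $L$-Lipschitz;
\item\label{P2} $d(\psi_\xi^{\pm1}(y),\phi_\xi^{\pm1}(y))\leq\eta(y)$;
\item\label{P3} $d(\psi_\xi^{\pm1}(y),\psi_\zeta^{\pm1}(y))\leq\eta(y)\,\theta^k$ whenever $\xi\sim_k\zeta$ and $k\geq1$.
\end{enumerate}
We also require that these maps send $W_0$ into the Euclidean neighborhood of $\overline{W_0}$, and that on $W_0$ their Jacobian matrices satisfy the same three conditions, the first one locally.
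\end{defi}

Until \S\ref{ss:real}, $\Psi$ is an $\eta$-perturbation of $\Phi$ with $\eta$ \emph{small}. This means that $\eta$ is bounded on each $W_j$ by a suitable positive constant. Such functions exist because the cover is locally finite.

\begin{lem}[prediction]\label{lem:pred}
Let $\xi\sim_k\zeta$, $y\in M$ and $y_i=\psi^i_\xi(y)$. Then
\begin{equation}\label{eq:pred0}
d(\psi_\xi^k(y),\psi_\zeta^k(y))\leq\sum_{0\leq i<k}(L\theta)^{k-i}\,\eta(y_i).
\end{equation}
If $y_0,\dots,y_k$ lie in a compact set $K\subset W_0$, and $\sup\eta$ is small in terms of $K$, then
\begin{equation}\label{eq:pred1}
\|D\psi_\xi^k(y)\,(D\psi_\zeta^k(y))^{-1}-I\|\leq C\sup\eta,
\end{equation}
where $C$ depends only on $L$ and $\theta$. The same holds for backward iterates.
\end{lem}

\begin{proof}
For $0\leq i<k$ we have $\tau^i\xi\sim_{k-i}\tau^i\zeta$. So $d_i=d(\psi^i_\xi(y),\psi^i_\zeta(y))$ satisfies $d_0=0$ and $d_{i+1}\leq Ld_i+\eta(y_i)\theta^{k-i}$. This gives~\eqref{eq:pred0}, and also $d_i\leq C_1\theta^{k-i}\sup\eta$.

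Let $X_i$ and $X_i'$ be the Jacobian matrices of the $i$-th step along the two orbits. By~\ref{P1} and~\ref{P3}, $\|X_i-X_i'\|\leq C_2\theta^{k-i}\sup\eta$. The matrices $Z_i=D\psi^i_\xi(y)(D\psi^i_\zeta(y))^{-1}-I$ satisfy $Z_0=0$ and $Z_{i+1}=(X_iZ_i+X_i-X_i')(X_i')^{-1}$. Hence
$$
\|Z_{i+1}\|\leq L^2\|Z_i\|+LC_2\,\theta^{k-i}\sup\eta,
$$
and~\eqref{eq:pred1} follows from $L^2\theta<1$. The hypotheses are symmetric under time reversal.
\end{proof}

\subsection{Steering}\label{ss:steer}

Fix $\delta>0$, small in terms of $n$ and $B$, and then $\gamma>0$, small in terms of $n$, $B$ and $\delta$. Let $K\subset W_0$ be a compact neighborhood of $\supp\beta_0$. By Lemma~\ref{lem:group} and compactness, we can assign to each move $m$ a word $w(m)$ of the color of $W_0$, taken from a finite list, so that $\phi_{w(m)}$ and its inverse are $\gamma/2$-close to $m$ and $m^{-1}$ in $C^1(B)$. Padding with the letter $0$, we give these words a common length $T$.

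The \emph{$k$-th block} of $\xi$ is its restriction to $[kT,(k+1)T)$. For small $\eta$, \ref{P2} gives
\begin{equation}\label{eq:block}
\begin{aligned}
\|\psi_\xi^{T}-m\|_{C^1(B)}&<\gamma&&\text{if block $0$ of $\xi$ is $w(m)$},\\
\|\psi_\xi^{-T}-m\|_{C^1(B)}&<\gamma&&\text{if block $-1$ of $\xi$ is $w(m^{-1})$},
\end{aligned}
\end{equation}
and in both cases the intermediate iterates of $B$ lie in $K$. We also take $\eta$ so small that the bounds in~\eqref{eq:pred0} and~\eqref{eq:pred1} are less than $\gamma$. Let $B_0$ be the open ball of radius $(\lambda_n+1)\gamma$ centered at $0$.

\begin{lem}[steering]\label{lem:steer}
Suppose that $k\geq0$ and $b=\psi^k_\zeta(y)\in B_0$. Let $P\in\mathcal P_n$ and $m(z)=P(z-b)$. If $\xi\sim_k\zeta$ and $\xi$ reads $w(m)$ on $[k,k+T)$, then
$$
\psi_\xi^k(y)\in B\quad\text{and}\quad\psi_\xi^{k+T}(y)\in B_0.
$$
The same holds at times $-k$ and $-k-T$, if $b=\psi_\zeta^{-k}(y)\in B_0$ and $\xi$ reads $w(m^{-1})$ on $[-k-T,-k)$.
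\end{lem}

\begin{proof}
By~\eqref{eq:pred0}, the point $z=\psi_\xi^{\pm k}(y)$ satisfies $|z-b|<\gamma$. So $z\in B$ and $|m(z)|<\lambda_n\gamma$. Now apply~\eqref{eq:block}.
\end{proof}

We will keep $y$ fixed and write $\xi$ word by word. At each stage, $\zeta$ is the part already written, completed with zeros. Adding the word given by Lemma~\ref{lem:steer} is called a \emph{forward} or \emph{backward step with matrix $P$}. The conclusion of the lemma holds whatever is written later, so steps can be repeated indefinitely.

\subsection{A horseshoe}

Let $\mathscr W$ be the finite set of words $w(m)$ with $\|m-S_n\|_{C^1(B)}\leq\delta$. As $\gamma$ is much smaller than $\delta$,
\begin{equation}\label{eq:saddle}
\parbox{0.82\textwidth}{forward steps with matrix $S_n+O(\gamma)$ and backward steps with matrix $S_n^{-1}+O(\gamma)$ use words of $\mathscr W$.}
\end{equation}
Let $\Gamma^+$ be the set of points $(\xi,y)$ such that the blocks of $\xi$ of index $\geq0$ belong to $\mathscr W$ and $\psi_\xi^{kT}(y)\in B$ for all $k\geq0$. Define $\Gamma^-$ in the same way, with the blocks of negative index and all $k\leq0$. Put $\Gamma=\Gamma^+\cap\Gamma^-$. We write $y=(y^s,y^u)$ and $B=B^s\times B^u$ according to the contracting and expanding parts $S^s,S^u$ of $S_n$.

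\begin{lem}\label{lem:bvp}
Let $-\infty\leq k_-<k_+\leq\infty$, and suppose that the blocks of $\xi$ of index $k_-\leq k<k_+$ belong to $\mathscr W$. Prescribe $y^s_{k_-}\in B^s$ if $k_-$ is finite, and $y^u_{k_+}\in B^u$ if $k_+$ is finite. Then exactly one sequence $(y_k)_{k_-\leq k\leq k_+}$ in $B$ takes these values and satisfies $y_{k+1}=\psi^T_{\tau^{kT}\xi}(y_k)$.
\end{lem}

\begin{proof}
By~\eqref{eq:block}, $\psi^T_{\tau^{kT}\xi}=S_n+R_k$ with $\|R_k\|_{C^1(B)}\leq2\delta$. The equations to be solved are
$$
y^s_{k+1}=S^sy^s_k+R^s_k(y_k),\qquad y_k^u=(S^u)^{-1}\big(y^u_{k+1}-R_k^u(y_k)\big).
$$
For small $\delta$, the right-hand sides define a contraction, in the supremum norm, of the space of sequences in $B$ with the prescribed values.
\end{proof}

\begin{cor}\label{cor:horseshoe}
The map $\Psi^T|_\Gamma$ is conjugate to the full shift on $\mathscr W$, and its derivative along the fibers is hyperbolic. Each point of $\Gamma^+$ (resp.\ $\Gamma^-$) is forward (resp.\ backward) asymptotic to a point of $\Gamma$.
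\end{cor}

\begin{proof}
By Lemma~\ref{lem:bvp}, the compact set $\Gamma$ projects bijectively onto $\mathscr W^\Z$. The fiber derivative is $2\delta$-close to $S_n$, so the cone criterion applies. Given a point of $\Gamma^+$, take a point of $\Gamma$ with the same blocks of index $\geq0$. Under forward iteration of $\Psi^T$, this pair accumulates only on pairs of points of $\Gamma$ over the same sequence, and such points are equal. The case of $\Gamma^-$ is symmetric.
\end{proof}

\section{Robust transitivity}\label{s:trans}

\begin{thm}\label{thm:trans}
If $\eta$ is small, every $\eta$-perturbation $\Psi$ of $\Phi$ is transitive on $\Sigma\times M$.
\end{thm}

For the proof we first bring every open set to the horseshoe, one chart at a time. Before crossing a chart we wait in it, using the letter $0$, until the prediction is as accurate as that chart requires.

\begin{lem}[globalization]\label{lem:glob}
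If $\eta$ is small, every non-empty open set $\mathcal U\subset\Sigma\times M$ has a forward iterate that meets $\Gamma^+$ and a backward iterate that meets $\Gamma^-$.
\end{lem}

\begin{proof}
The intersection graph of the cover $\{V_j\}$ is connected. For $j\neq0$ let $V_j'$ be a neighbor of $V_j$ that is closer to $V_0$ in this graph, and let $V_0'=B_0$. By Lemma~\ref{lem:group}, each point of $\overline{V_j}$ has a compact neighborhood $Z\subset\supp\beta_j$ such that $\phi_w(Z)\subset V_j'$ for some word $w$ of the color of $W_j$. Choose finitely many pairs $(Z,w)$ and $\rho_j>0$ so that each ball of radius $2\rho_j$ centered in $\overline{V_j}$ lies in one of the sets $Z$. Take an integer $T_j$ large and then $\sup_{W_j}\eta$ small, so that
\begin{equation}\label{eq:wait}
T_j\sup_{W_j}\eta+\sum_{i>T_j}(L\theta)^i<\rho_j .
\end{equation}
By~\ref{P2}, decreasing $\sup_{W_j}\eta$, we also have $\psi_\xi^{|w|}(Z)\subset V_j'$ for each chosen pair and each $\xi$ that reads $w$ on $[0,|w|)$.

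Take $(\xi,y)\in\mathcal U$, and $k$ so large that changing the symbols $\xi_i$, $i\geq k$, keeps the point in $\mathcal U$. We erase these symbols and write new ones. Let $\zeta$ be the completion by zeros, and choose $j$ with $z=\psi^k_\zeta(y)\in V_j$. Write $T_j$ zeros. By~\ref{P2} and~\eqref{eq:wait}, the points $\psi_\zeta^{k+i}(y)$, $0\leq i\leq T_j$, stay within $\rho_j$ of $z$, hence in $W_j$. By~\eqref{eq:pred0} and~\eqref{eq:wait}, for \emph{every} completion the position at time $k+T_j$ is within $2\rho_j$ of $z$. All these positions lie in one set $Z$, and we write its word $w$. Now every completion arrives in $V_j'$.

Repeat this with $V_j'$ in place of $V_j$. After finitely many rounds every completion arrives in $B_0$. From then on take forward steps with matrix $S_n$. By Lemma~\ref{lem:steer} and~\eqref{eq:saddle}, the resulting point of $\mathcal U$ has a forward iterate in $\Gamma^+$. Since Lemma~\ref{lem:group}(1) also holds for the inverses of the maps $\phi_w$, the same argument works backwards.
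\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
Let $\mathcal U,\mathcal V$ be non-empty open sets. We show that a forward iterate of $\mathcal U$ meets $\mathcal V$; a dense orbit then exists by Baire's theorem. By Lemma~\ref{lem:glob}, we may assume that there are points $(\xi,y)\in\mathcal U\cap\Gamma^+$ and $(\zeta,z)\in\mathcal V\cap\Gamma^-$. For $l\geq1$ define $\xi^l\in\Sigma$ by
$$
\xi^l_i=\xi_i\quad\text{for }i<lT,\qquad \xi^l_i=\zeta_{i-2lT}\quad\text{for }i\geq lT.
$$
Then $\xi^l\to\xi$ and $\tau^{2lT}\xi^l\to\zeta$. Lemma~\ref{lem:bvp} gives an orbit segment of $\Psi^T$ in $\Sigma\times B$, from a point $(\xi^l,y_l)$ to a point $(\tau^{2lT}\xi^l,z_l)$, with $y_l^s=y^s$ and $z_l^u=z^u$.

If $y'$ is an accumulation point of $(y_l)$, then $(\xi,y')\in\Gamma^+$ and $(y')^s=y^s$. So $y'=y$, by the uniqueness in Lemma~\ref{lem:bvp}. Thus $y_l\to y$, and likewise $z_l\to z$. For large $l$ the segment starts in $\mathcal U$ and ends in $\mathcal V$.
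\end{proof}

\section{Tangencies and symplectic realization}\label{s:sympl}

The symbolic form of the second part of Theorem~\ref{thmA} is the following.

\begin{thm}\label{thm:tang}
Let $\Psi$ be an $\eta$-perturbation of $\Phi$ with $\eta$ small, and let $0<c\leq n$. There is $\xi\in\Sigma$ such that $(\xi,0)$ has a forward iterate in $\Gamma^+$, a backward iterate in $\Gamma^-$, and
$$
\dim\big\{x\in T_0M:\ \sup\nolimits_{k\in\Z}|D\psi^k_\xi(0)x|<\infty\big\}=c.
$$
\end{thm}

We will steer the point $0$ in both time directions. Choosing the matrices of the steps is a problem in linear algebra, which we treat first.

\subsection{Tangencies in controlled cocycles}

In this subsection $n\geq0$ is arbitrary and $\gamma$ is small in terms of $n$. A \emph{control} is a sequence $p=(P_k^+,P_k^-)_{k\geq0}$ in $\mathcal P_n\times\mathcal P_n$. We write $p\sim_kq$ if the first $k$ terms of $p$ and $q$ agree.

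\begin{defi}[controlled cocycle]
A \emph{controlled cocycle with error $\gamma$} assigns to each control $p$ matrices $A_k^\pm(p)\in\GL(2n,\R)$, $k\geq0$, such that
\begin{equation}\label{eq:cocycle}
\|A^\pm_{k+1}(p)\,A^\pm_k(q)^{-1}-P^\pm_k\|\leq\gamma\qquad\text{whenever }q\sim_kp.
\end{equation}
We put $E^\pm(p)=\{x\in\R^{2n}:\sup_k|A^\pm_k(p)x|<\infty\}$.
\end{defi}

A control is \emph{settled} if $P_k^\pm=S_n+O(\gamma)$ for all large $k$. A \emph{target} is a map $v$ from controls to $\R^{2n}$ such that $|v(p)-v(q)|\leq C\lambda_n^{-3k}$ whenever $p\sim_kq$. Here and below, constants $C$ may depend on the cocycle and the target, but not on $p$, $q$ or $k$.

\begin{prop}\label{prop:linear}
Consider a controlled cocycle with error $\gamma$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=0.8cm]
\item For every target $v$ there is a settled control $p$ with $v(p)\in E^+(p)=E^-(p)$.
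\item If $A_0^+\equiv I$ and $A_0^-\equiv J$, then for every $0\leq c\leq n$ there is a settled control $p$ with $\dim(E^+(p)\cap E^-(p))=c$.
\end{enumerate}
\end{prop}

\begin{rem}\label{rem:isotropic}
For $c\geq2$ one cannot simply recenter a whole $c$-plane at each step. Suppose that finitely many symplectic matrices expand all the vectors in the planes of $\overline{\mathcal G}$, where $\mathcal G$ is a non-empty open set of $c$-planes. They contract the norm of the restriction of $\omega$ to these planes. Hence the images of $\mathcal G$ miss any plane of $\overline{\mathcal G}$ where this norm is largest. So the covering of $\overline{\mathcal G}$ sought in \S4.3 of the arXiv version of~\cite{BR18} is not available for $c\geq2$. We only recenter lines.
\end{rem}

We start with three simple facts. Write $\R^{2n}=\R^{2n-2}\oplus\R e_s\oplus\R e_u$, so that $S_n=S_{n-1}\oplus\diag(\lambda_n^{-1},\lambda_n)$. A non-zero vector is \emph{aligned} with $e$ if its angle with the line $\R e$ is $O(\gamma)$.

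\emph{Growth.} The matrix $A^\pm_{k+1}(p)A_k^\pm(q)^{-1}$ in~\eqref{eq:cocycle} and its inverse have norm at most $2\lambda_n$. Taking $k=0$ and $p$ fixed, we see that $A_0^\pm(q)$ and its inverse are bounded uniformly in $q$. Therefore
\begin{equation}\label{eq:growth}
\|A_k^\pm(p)\|,\ \|A_k^\pm(p)^{-1}\|\leq C(2\lambda_n)^k.
\end{equation}

\emph{Freezing.} We may fix the first $l$ terms of the control and restart time at $l$. This gives a new controlled cocycle with the same error and the same spaces $E^\pm$, and targets remain targets. So it is enough to prove (a) after freezing.

\emph{Cones.} If $p$ is settled, then $A^\pm_{k+1}(p)A_k^\pm(p)^{-1}=S_n+O(\gamma)$ for large $k$. By the cone criterion, $\dim E^\pm(p)=n$ and $A_k^\pm(p)x\to0$ for $x\in E^\pm(p)$. The same criterion, applied to the gap below the top eigenvalue $\lambda_n$, shows that $A_k^\pm(p)x$ is eventually aligned with $e_u$ for all $x$ outside a hyperplane.

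\subsubsection{Lifting controls}

Let $n\geq1$ and fix non-zero vectors $v^+,v^-$. For each line $\ell$ fix a unitary (hence symplectic) matrix $U(\ell)$ that sends $\ell$ to $\R e_s$, with $U(\ell)=I+O(\angle(\ell,\R e_s))$. The \emph{lift} $p$ of a control $\bar p=(\bar P^+_k,\bar P^-_k)_{k\geq0}$ in dimension $2n-2$ is defined recursively. Given the first $k$ terms of $p$, complete them by identity matrices to a control $q$, and put
$$
P_k^\pm=\big(\bar P_k^\pm\oplus\diag(\lambda_n^{-1},\lambda_n)\big)\;U\big(\R A_k^\pm(q)v^\pm\big)\in\mathcal P_n.
$$
Lifting preserves the relations $\sim_k$. By~\eqref{eq:cocycle}, $A^\pm_{k+1}(q')v^\pm$ is aligned with $e_s$ for every control $q'\sim_{k+1}p$. Hence, for $k\geq1$,
\begin{equation}\label{eq:lift}
A_k^\pm(p)v^\pm\text{ is aligned with }e_s\quad\text{and}\quad
P_k^\pm=\big(\bar P_k^\pm\oplus\diag(\lambda_n^{-1},\lambda_n)\big)+O(\gamma).
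\end{equation}
In particular $A_k^\pm(p)v^\pm$ is contracted at each of these times, so $v^\pm\in E^\pm(p)$. Moreover, the lift of a settled control is settled.

\begin{lem}[reduction]\label{lem:red}
Let $(v^+,u^+)$ and $(v^-,u^-)$ be bases of the same plane $\Pi$, and let $x\mapsto\bar x$ be a linear map onto $\R^{2n-2}$ with kernel $\Pi$. Assume that $A_0^\pm(q)v^\pm$ and $A_0^\pm(q)u^\pm$ are aligned with $e_s$ and $e_u$, respectively, for all controls $q$. Then there are a controlled cocycle $\bar A$ in dimension $2n-2$, with error $O(\gamma)$ and spaces $\bar E^\pm$, and linear forms $h^\pm_{\bar p}$ on $\R^{2n}$ such that
\begin{enumerate}[leftmargin=0.8cm]
\item $h^\pm_{\bar p}(v^\pm)=0$, $h^\pm_{\bar p}(u^\pm)=1$, and $\|h^\pm_{\bar p}-h^\pm_{\bar q}\|\leq C\lambda_{n-1}^{-3k}$ whenever $\bar p\sim_k\bar q$;
\item if $\bar p$ is settled, its lift $p$ satisfies $E^\pm(p)=\{x:\ h^\pm_{\bar p}(x)=0,\ \bar x\in\bar E^\pm(\bar p)\}$.
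\end{enumerate}
\end{lem}

\begin{proof}
We omit the signs, and write $p,q$ for the lifts of $\bar p,\bar q$. By assumption, \eqref{eq:lift} holds for $k=0$ too. Since $\|\bar P_k\|\leq\lambda_n/4$, the matrices $A_{k+1}(p)A_k(p)^{-1}$ preserve a cone of aperture $O(\gamma)$ around $e_u$ that contains $A_0(p)u$. They expand its vectors by at least $\lambda_n/2$. So $A_k(p)u$ is aligned with $e_u$ and $|A_k(p)u|\geq C^{-1}(\lambda_n/2)^k$.

Thus $A_k(p)v$, $A_k(p)u$ and $\R^{2n-2}$ are almost orthogonal. We define $h_{k,\bar p}$ and $\bar A_k(\bar p)$ by the decomposition
\begin{equation}\label{eq:dec}
A_k(p)x=\alpha\,A_k(p)v+h_{k,\bar p}(x)\,A_k(p)u+\bar A_k(\bar p)\bar x,
\qquad\alpha\in\R,\quad\bar A_k(\bar p)\bar x\in\R^{2n-2}.
\end{equation}
The last component vanishes exactly for $x\in\Pi$, so $\bar A_k(\bar p)$ is well defined and invertible.

Let $\bar p\sim_k\bar q$ and $X=A_{k+1}(p)A_k(q)^{-1}$. Applying $X$ to the decomposition of $A_k(q)x$ gives
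$$
A_{k+1}(p)x=\alpha\,A_{k+1}(p)v+h_{k,\bar q}(x)\,A_{k+1}(p)u+X\bar A_k(\bar q)\bar x.
$$
On $\R^{2n-2}$ we have $X=\bar P_k+O(\gamma)$. Comparing with~\eqref{eq:dec} at time $k+1$, we obtain
$$
|\bar A_{k+1}(\bar p)\bar x-\bar P_k\bar A_k(\bar q)\bar x|
+|h_{k+1,\bar p}(x)-h_{k,\bar q}(x)|\,|A_{k+1}(p)u|
\leq O(\gamma)\,|\bar A_k(\bar q)\bar x|.
$$
The bound on the first term says that $\bar A$ is a controlled cocycle with error $O(\gamma)$. The bound on the second term and~\eqref{eq:growth} for $\bar A$ give
$$
\|h_{k+1,\bar p}-h_{k,\bar q}\|\leq C(4\lambda_{n-1}/\lambda_n)^k=C\lambda_{n-1}^{-3k}.
$$
The case $\bar p=\bar q$ shows that $h_{k,\bar p}$ converges at this rate to a form $h_{\bar p}$, and (1) follows.

If $A_k(p)x$ is bounded, so are the three terms in~\eqref{eq:dec}. Hence $h_{\bar p}(x)=0$ and $\bar x\in\bar E(\bar p)$. When $\bar p$ is settled, both spaces in (2) have dimension $n$, so this inclusion is an equality.
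\end{proof}

\subsubsection{The induction}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Both statements are trivial for $n=0$. Let $n\geq1$ and assume them for $n-1$.

(a) \emph{Step 1: we may assume that $v$ is a non-zero constant.} If $v\equiv0$, replace it by any non-zero constant. Otherwise take $p_0$ with $v_0=v(p_0)\neq0$, and consider the controls $p\sim_lp_0$ for a large $l$. The matrices
$$
G(p)=I+|v_0|^{-2}\,(v(p)-v_0)\,v_0^{\mathsf T}
$$
are close to $I$ and send $v_0$ to $v(p)$. Replace $A_k^\pm(p)$ by $A^\pm_k(p)G(p)$. By~\eqref{eq:growth}, for $k\geq l$ this changes the left-hand side of~\eqref{eq:cocycle} by at most $C(2\lambda_n)^{2k}\lambda_n^{-3k}$, which is less than $\gamma$ if $l$ is large. After freezing the first $l$ terms of $p_0$, we have a controlled cocycle with error $2\gamma$ and spaces $G(p)^{-1}E^\pm(p)$. It suffices to treat this cocycle and the constant target $v_0$.

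\emph{Step 2: reduction.} Put $v^+=v^-=v$, and let $p_1$ be the lift of the constant control $(S_{n-1},S_{n-1})$. It is settled. Choose $u$ outside the two exceptional hyperplanes of $p_1$. For large $l$, the vectors $A_l^\pm(p_1)v$ and $A_l^\pm(p_1)u$ are aligned with $e_s$ and $e_u$. By~\eqref{eq:cocycle}, the same is true at time $l+1$ for all controls $q\sim_{l+1}p_1$. We freeze the first $l+1$ terms of $p_1$ and apply Lemma~\ref{lem:red} with $u^+=u^-=u$. The two forms $h^\pm_{\bar p}$ agree on $\Pi$, so
$$
h^+_{\bar p}(x)-h^-_{\bar p}(x)=\omega(\bar x,z(\bar p))
$$
for a unique $z(\bar p)\in\R^{2n-2}$. By Lemma~\ref{lem:red}(1), $z$ is a target in dimension $2n-2$.

\emph{Step 3: duality.} For an invertible matrix $X$ let $X^*=J(X^{\mathsf T})^{-1}J^{-1}$, so that $\omega(Xx,X^*x')=\omega(x,x')$. The map $X\mapsto X^*$ is a smooth group automorphism that fixes every symplectic matrix. Hence the matrices $\bar A_k^\pm(\bar p)^*$ form a controlled cocycle with error $O(\gamma)$. Denote its spaces by $\bar E_*^\pm$. By induction there is a settled control $\bar p$ with
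$$
z(\bar p)\in\bar E^+_*(\bar p)=\bar E^-_*(\bar p).
$$
For $x\in\bar E^\pm(\bar p)$ and $x'\in\bar E_*^\pm(\bar p)$ we have $\omega(x,x')=\omega(\bar A_k^\pm(\bar p)x,\bar A_k^\pm(\bar p)^*x')\to0$. Both spaces have dimension $n-1$, so each is the $\omega$-orthogonal of the other. Therefore $\bar E^+(\bar p)=\bar E^-(\bar p)$, and $h^+_{\bar p}(x)=h^-_{\bar p}(x)$ whenever $\bar x$ lies in this space. By Lemma~\ref{lem:red}(2), the lift $p$ satisfies $v\in E^+(p)=E^-(p)$.

(b) The case $c=n$ follows from (a). For $c<n$, apply Lemma~\ref{lem:red} with $v^+=u^-=e_s$ and $u^+=v^-=e_u$, and with the orthogonal projection as $x\mapsto\bar x$. By~\eqref{eq:dec}, $\bar A_0^+\equiv I$ and $\bar A_0^-\equiv J$. By induction there is a settled $\bar p$ with $\dim(\bar E^+(\bar p)\cap\bar E^-(\bar p))=c$. This time the forms $h^+_{\bar p}$ and $h^-_{\bar p}$ are independent on $\Pi$. So, by Lemma~\ref{lem:red}(2), $x\mapsto\bar x$ is an isomorphism from $E^+(p)\cap E^-(p)$ onto $\bar E^+(\bar p)\cap\bar E^-(\bar p)$.
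\end{proof}

\subsection{Tangencies in symbolic skew-products}

\begin{proof}[Proof of Theorem~\ref{thm:tang}]
Given a control $p$, we write a sequence $\xi(p)$ by steering the point $y=0$. At stage $k=0,1,\dots$ we write block $k$ by a forward step with matrix $P_k^+$, and block $-k-1$ by a backward step with matrix $J^{-1}P_k^-J$. By Lemma~\ref{lem:steer}, the orbit of $0$ is in $B$ at all times divisible by $T$, and hence always in $K$. Moreover, $p\sim_kq$ implies $\xi(p)\sim_{kT}\xi(q)$. Put
$$
A_k^+(p)=D\psi^{kT}_{\xi(p)}(0),\qquad A_k^-(p)=J\,D\psi^{-kT}_{\xi(p)}(0).
$$
By~\eqref{eq:block}, $A_{k+1}^\pm(p)A_k^\pm(p)^{-1}$ is $\gamma$-close to $P_k^\pm$. By~\eqref{eq:pred1}, $A_k^\pm(p)A_k^\pm(q)^{-1}$ is $\gamma$-close to $I$ when $p\sim_kq$. So we have a controlled cocycle with error $O(\gamma)$, with $A_0^+\equiv I$ and $A_0^-\equiv J$.

Let $p$ be given by Proposition~\ref{prop:linear}(b) and put $\xi=\xi(p)$. Since $p$ is settled, \eqref{eq:saddle} shows that all but finitely many blocks of $\xi$ belong to $\mathscr W$. Thus $\Psi^{\pm kT}(\xi,0)\in\Gamma^\pm$ for large $k$. The space of vectors with bounded orbit is $E^+(p)\cap E^-(p)$, which has dimension $c$.
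\end{proof}

\subsection{Symplectic realization and proof of Theorem~\ref{thmA}}\label{ss:real}

Identify $F|_\Lambda$ with the shift on $\Sigma$. Choose smooth functions $\chi_a$ on $N$, $a\in\mathscr A$, with disjoint compact supports, such that $\chi_a=1$ near $\{\xi\in\Lambda:\xi_0=a\}$. The Hamiltonian
$$
H(x,y)=\sum_{a\in\mathscr A}\chi_a(x)H_a(y)
$$
is a locally finite sum of functions with disjoint compact supports, so its flow $\varphi^t_H$ is complete. We define the $C^r$-symplectomorphisms
$$
f_\varepsilon=(F\times\id)\circ\varphi_H^\varepsilon.
$$
Where $\chi_a$ is locally equal to $1$, the flow fixes $x$ and moves $y$ by the flow of $H_a$. Hence there is $\rho_*>0$, independent of $\varepsilon$ and of the numbers $t_j$, such that
\begin{equation}\label{eq:product}
f_\varepsilon^{\pm1}(x,y)=(F^{\pm1}(x),\phi_\xi^{\pm1}(y))\qquad\text{if }\xi\in\Lambda\text{ and }d(x,\xi)<\rho_*.
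\end{equation}

\begin{prop}[persistence]\label{prop:pers}
The constants $\theta$, $L$ and $t_j$ can be chosen so that the following holds. Given $0<\varepsilon\leq1$ and $\eta$, for every $g$ sufficiently $C^2$-close to $f_\varepsilon$ there are an $\eta$-perturbation $\Psi$ of $\Phi$ and a closed embedding $\iota:\Sigma\times M\to N\times M$ with $g\circ\iota=\iota\circ\Psi$. The maps $\iota(\xi,\cdot)$ parametrize $C^1$ graphs over $M$ and depend $C^1$-continuously on $\xi$. The action of $Dg$ on the normal bundle of these graphs is hyperbolic.
\end{prop}

\begin{proof}
This is the usual graph transform, written in charts that depend on finitely many symbols.

\emph{Charts.} Take a metric on $N$ and $\nu<1$ such that $\|DF|_{E^s}\|<\nu$ and $\|DF^{-1}|_{E^u}\|<\nu$ on $\Lambda$. Fix $\theta\in(\sqrt\nu,1)$ and $L>1$ with $L^2\theta<1$. On $E^s\oplus E^u$ use the maximum of the norms of the two components. Let $\hat\xi$ be the sequence $\xi$ with its symbols outside $[-l,l)$ replaced by $0$. We attach to $\xi$ the chart $x\mapsto\exp_{\hat\xi}(\rho x)$, and denote by $N_\xi$ the closed unit ball of $T_{\hat\xi}N$.

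Take $\rho$ small, then $l$ large, and then a small open $C^2$-neighborhood $\mathscr N$ of $F\times\id$. Then~\eqref{eq:product} applies on $N_\xi\times M$. In the charts of $\xi$ and $\tau\xi$, each $g\in\mathscr N$ takes the form
$$
(x,y)\mapsto\big(F_\xi x+R_\xi(x,y),\ g_\xi(x,y)\big),\qquad (x,y)\in N_\xi\times M.
$$
Here $F_\xi=F_\xi^s\oplus F^u_\xi$ is linear, depends only on the two charts, and satisfies $\|F_\xi^s\|,\|(F_\xi^u)^{-1}\|\leq\nu$. The term $R_\xi$ is as small as we wish in the uniform $C^2$ norm. The map $g_\xi$ is as close as we wish to $(x,y)\mapsto y$ in the strong $C^2$ topology. Below, $o(1)$ denotes quantities made small by these choices.

Each $t_j$ affects the flow $\varphi^t_H$ only on a compact set, and these sets are disjoint and locally finite. So we can choose the $t_j$ such that $f_\varepsilon\in\mathscr N$ for $0\leq\varepsilon\leq1$.

\emph{Invariant graphs.} Let $g\in\mathscr N$. Consider the families $\sigma=(\sigma_\xi)_{\xi\in\Sigma}$ of $C^2$ maps $\sigma_\xi:M\to N_\xi$ whose first and second covariant derivatives are bounded by $1$. For such a family, $\psi_\xi(y)=g_\xi(\sigma_\xi(y),y)$ is strongly $C^2$-close to the identity. So it is a diffeomorphism, and its inverse is also close to the identity. Define a new family $\tilde\sigma$ by
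\begin{equation}\label{eq:graph}
\tilde\sigma^s_{\tau\xi}\circ\psi_\xi=F^s_\xi\sigma^s_\xi+R^s_\xi(\sigma_\xi,\cdot),\qquad
F_\xi^u\tilde\sigma^u_\xi=\sigma^u_{\tau\xi}\circ\psi_\xi-R^u_\xi(\sigma_\xi,\cdot).
\end{equation}
By the chain rule, $\tilde\sigma$ and its first two derivatives are bounded by $\nu+o(1)<1$. In the uniform $C^0$ distance, $\psi_\xi$ and its inverse depend on $\sigma$ with Lipschitz constant $o(1)$, because $\partial_xg_\xi=o(1)$. So $\sigma\mapsto\tilde\sigma$ contracts this distance by a factor $\nu+o(1)<\theta^2$.

The iterates $\sigma^{(k)}$ of the zero family thus satisfy $\|\sigma^{(k+1)}-\sigma^{(k)}\|_{C^0}\leq\theta^{2k}$. Apply Landau's inequality $\|h'\|_\infty^2\leq4\|h\|_\infty\|h''\|_\infty$ to these differences along the geodesics of $M$. It shows that $\sigma^{(k)}$ converges in the uniform $C^1$ norm, at rate $\theta^k$, to a family $\sigma$. From now on $\psi_\xi$ refers to this limit. It is a $C^1$-diffeomorphism, and passing to the limit in~\eqref{eq:graph} gives
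\begin{equation}\label{eq:inv}
g(\sigma_\xi(y),y)=\big(\sigma_{\tau\xi}(\psi_\xi(y)),\psi_\xi(y)\big).
\end{equation}
The map $\sigma_\xi^{(k)}$ depends only on the symbols of $\xi$ in $[-l-k,l+k)$. Hence there is $C$, independent of $g$, such that
\begin{equation}\label{eq:holder}
\|\sigma_\xi-\sigma_\zeta\|_{C^1}\leq C\theta^k\qquad\text{if }\xi\sim_k\zeta\text{ and }k\geq l.
\end{equation}

Put $\iota(\xi,y)=(\exp_{\hat\xi}(\rho\sigma_\xi(y)),y)$. This map is continuous and proper, and $g\circ\iota=\iota\circ\Psi$ by~\eqref{eq:inv}. It is injective, because the first coordinate of $g^k(\iota(\xi,y))$ lies in the support of $\chi_{\xi_k}$. So it is a closed embedding. Identify the normal spaces of the graph of $\sigma_\xi$ with $T_{\hat\xi}N$ by $(\dot x,\dot y)\mapsto\dot x-D\sigma_\xi\,\dot y$. Then $Dg$ acts on them by
$$
F_\xi+\partial_xR_\xi-D\sigma_{\tau\xi}\,\partial_xg_\xi=F_\xi+o(1),
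$$
and this action is hyperbolic by the cone criterion.

\emph{Estimates.} The maps $\psi_\xi^{\pm1}$ are $C^1$-limits of maps $C^2$-close to the identity. So they send $W_0$ into the Euclidean neighborhood, and~\ref{P1} holds for them and for their Jacobian matrices. Let $\pi$ be the projection onto $M$. By~\eqref{eq:inv},
$$
\psi_\xi^{\pm1}(y)=\pi\circ g^{\pm1}(\sigma_\xi(y),y).
$$
Now let $g$ be close to $f_\varepsilon$. By~\eqref{eq:product}, on $N_\xi\times M$ the map $\pi\circ g^{\pm1}$ is strongly $C^2$-close to $(x,y)\mapsto\phi^{\pm1}_\xi(y)$. As $\|D\sigma_\xi\|\leq1$, this gives~\ref{P2} for the maps and their Jacobian matrices, with any prescribed $\eta$. Since $\phi^{\pm1}_\xi(y)$ does not depend on $x$, the first and second derivatives of $\pi\circ g^{\pm1}$ that involve $x$ are small. So~\eqref{eq:holder} and the mean value theorem give~\ref{P3} for $k\geq l$, again for the maps and their Jacobian matrices. For $1\leq k<l$, \ref{P3} follows from~\ref{P2} with $\theta^l\eta/2$ in place of $\eta$.
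\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
After reparametrizing the arc, it suffices to treat $0<\varepsilon\leq1$. Take $\eta$ small enough for Theorems~\ref{thm:trans} and~\ref{thm:tang}, and let $g$, $\Psi$ and $\iota$ be as in Proposition~\ref{prop:pers}. The set $\Delta_g=\iota(\Sigma\times M)$ is homeomorphic to $\Lambda\times M$, and it is transitive by Theorem~\ref{thm:trans}.

By Corollary~\ref{cor:horseshoe}, the set $\Gamma_g=\bigcup_{0\leq i<T}g^i(\iota(\Gamma))\subset\Delta_g$ is compact, invariant and transitive. Over it, $Dg$ is block triangular. Its diagonal blocks are the actions on the tangent and normal bundles of the graphs, and both are hyperbolic. Rescaling one of the two bundles makes the off-diagonal block small, so $\Gamma_g$ is a hyperbolic set by the cone criterion.

Given $0<c\leq n$, take $\xi$ from Theorem~\ref{thm:tang} and put $Y=\iota(\xi,0)\in\Delta_g$. By Corollary~\ref{cor:horseshoe}, $Y\in W^u(Q_1)\cap W^s(Q_2)$ for some $Q_1,Q_2\in\Gamma_g$. By the stable manifold theorem, $T_YW^u(Q_1)\cap T_YW^s(Q_2)$ consists of the vectors whose full orbit under $Dg$ is bounded. The normal component of such a vector is zero, because the normal action is hyperbolic. So this intersection is the image under $D\iota(\xi,\cdot)$ of the space in Theorem~\ref{thm:tang}, and it has dimension $c$.
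\end{proof}

\end{document}
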